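\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\begin{center}
{\Large\bf The Moduli Space of Tchrakian Instantons in Dimension $4p$}
\end{center}
\begin{center}
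Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the deformations of solutions of the generalised self-duality equation $*F^p=F^p$ on $S^{4p}$, for $p\geq 2$. In dimension eight this is the equation $F\wedge F=*(F\wedge F)$ of Tchrakian and Grossman--Kephart--Stasheff. We show that an axially symmetric solution can break its symmetry to first order only in the vector representation of the symmetry group, and that such a deformation is obstructed at second order unless it is a conformal motion.\par
It follows that the axially symmetric solutions of charge $N$ fill an entire connected component of the moduli space. This component is a manifold of dimension $4p+1$ if $N=1$, and of dimension $2N+12p-3$ if $N\geq 2$.
\end{abstract}

\tableofcontents

\section{Introduction}
The instantons on the four-sphere are completely understood. Those with structure group $SU(2)$ and charge $N$ form a manifold of dimension $8N-3$ \cite{AHS}, and all of them arise from the ADHM construction \cite{ADHM}. The first examples with $N>1$ were found by Witten \cite{Witten}, who imposed invariance under the rotations about an axis. For $N\geq 3$, a general instanton has no such symmetry.

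The self-duality equation has a conformally invariant analogue in every dimension $4p$, introduced by Tchrakian \cite{T80}. It asks that the $p$-th wedge power $F^p$ of the curvature, taken in a half-spin representation of $Spin(4p)$, be self-dual. Its solutions minimise $\int|F^p|^2$, and we call them Tchrakian instantons. The solution of charge one was found by Grossman--Kephart--Stasheff \cite{GKS} in dimension eight and by Tchrakian \cite{T85} in general. Chakrabarti--Sherry--Tchrakian \cite{CST} extended Witten's ansatz to this setting. Spruck--Tchrakian--Yang \cite{STY} and Sibner--Sibner--Yang \cite{SSY} then proved that axially symmetric solutions exist for every charge.

For $p\geq2$ the equation is overdetermined, so the index theorem does not count its solutions, and the size of the moduli space has remained unclear. Tchrakian--Chakrabarti \cite{TC} examined this overdetermination, and it has led to the expectation that only spherically and axially symmetric solutions can be constructed (see Radu--Tchrakian \cite{RT}). In the other direction, Nakamula--Sasaki--Takesue \cite{NST} and Takesue \cite{Tak} proposed an ADHM construction, which gives approximate multi-instantons with freely placed, well separated centres. Loginov \cite{Log} stated that in dimension eight the 't~Hooft ansatz gives exact solutions with $8N+1$ parameters. To our knowledge, the moduli space has not previously been determined near any of the solutions above, even for $N=1$.

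In this paper we determine every connected component of the moduli space that contains one of the axially symmetric solutions, for all $p\geq 2$ and all charges. We prove that such a component consists only of axially symmetric solutions. For $N=1$ it is hyperbolic space of dimension $4p+1$. For $N\geq 2$ it is parametrised by a round circle in $S^{4p}$ and $N$ unordered points in a hyperbolic plane, so it has dimension $2N+12p-3$. In dimension eight these numbers are $9$ and $2N+21$. We also show that the eight-dimensional 't~Hooft ansatz does not solve the equation when $N\geq 2$. We do not prove that the moduli space has no further components.

The proof passes from the linearised equation to a second order obstruction, as in Koiso's work on the rigidity of Einstein metrics \cite{Koiso}. The pointwise algebra uses the calculus of double forms of Thorpe \cite{Thorpe} and Kulkarni \cite{Kul}, and the gauge fixing follows Donaldson--Kronheimer \cite{DK}.

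The paper is arranged as follows.

In Section \ref{s2} we fix conventions and describe the axially symmetric instantons. We show that they are smooth on the whole sphere, and we prove a pointwise inequality of Schwarz--Pick type for their curvature.

In Section \ref{s3} we solve the linearised equation pointwise and show that, with gauge fixing, it is overdetermined elliptic. This suffices to treat charge one.

In Section \ref{s4} we compare a deformed connection with the Levi-Civita connection of a conformally flat metric built from its curvature. This gives a vanishing theorem for most of the infinitesimal deformations and an obstruction for the rest.

In Section \ref{s5} we discuss the 't~Hooft ansatz and prove the main result, Theorem \ref{main}.

\section{Preliminaries}\label{s2}
\subsection{Tchrakian Instantons and Moduli Space}
Throughout the paper,
\[p\geq 2,\qquad n=4p,\qquad m=n-2,\qquad k=2p-2.\]
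Let $V\to S^n$ be an oriented Euclidean vector bundle of rank $n$, with its unique spin structure. In an oriented orthonormal frame $E_A$, a metric connection $A$ has curvature $F^{AB}=dA^{AB}+A^{AC}\wedge A^{CB}$. Let $\slashed S^+$ be the half-spinor bundle of $V$ on which $\Lambda^{2p}_-V$ acts trivially. Clifford multiplication identifies $\operatorname{End}\slashed S^+$ with the complexification of $\Lambda^0V\oplus\Lambda^2V\oplus\dots\oplus\Lambda^{2p-2}V\oplus\Lambda^{2p}_+V$.

\begin{defin}
The connection $A$ is a \textit{Tchrakian instanton} if
\begin{equation}\label{sd}
*F^p=F^p,
\end{equation}
where the wedge power is taken in $\operatorname{End}\slashed S^+$. The \textit{moduli space} $\mathcal M$ is the set of smooth Tchrakian instantons on all such bundles modulo gauge equivalence, with the quotient of the $C^\infty$ topology.
\end{defin}

When $p=2$, the trace of $F^2$ is closed and self-dual, hence harmonic. So on $S^8$ every solution satisfies
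\begin{equation}\label{tr}
\textstyle\sum_{A<B}F^{AB}\wedge F^{AB}=0 .
\end{equation}
We write $\mathcal E(A)=0$ for \eqref{sd}, together with \eqref{tr} if $p=2$.

Let $e^A$ be an oriented orthonormal coframe for a metric in the conformal class, and write $e^{AB}=e^A\wedge e^B$. Suppose that $F^{AB}=\mu_{AB}e^{AB}$, with no summation. Let $\gamma_A$ be Clifford multiplication by $E_A$, and put $\chi_A=e^A\otimes\gamma_A$ in the ungraded tensor product. The $\chi_A$ commute and have square zero. Hence $F^p$ is a multiple of $\sum_{|I|=2p}\Hf(I)\prod_{A\in I}\chi_A$. Here the hafnian $\Hf(I)$ is the sum, over all partitions of $I$ into pairs, of the products of the $\mu_{AB}$. Equation \eqref{tr} holds automatically, and \eqref{sd} becomes
\begin{equation}\label{haf}
\Hf(I)=\Hf(I^c)\qquad\text{for all }|I|=2p .
\end{equation}

\subsection{Axial Instantons}
Write $S^n\subset\R^2\oplus\R^{m+1}$. Let $\Gamma=S^n\cap\R^2$, and write the second component of a point as $\varrho\sigma$ with $\sigma\in S^m$. On $M=S^n\setminus\Gamma$, the round metric divided by $\varrho^2$ is the product metric $g_0$ of $\HH\times S^m$. On $\HH$, the function $\varrho$ is the hyperbolic secant of the distance to a point. The group $K=Spin(m+1)$ acts by rotations about $\Gamma$. We call the indices $1,2$ \textit{horizontal} and the remaining indices $a,b,c,\dots$ \textit{vertical}. We put $\theta=e^1+ie^2$, so that $\theta\wedge\bar\theta=-2ie^{12}$, and
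\[\Phi^a=A^{1a}+iA^{2a},\qquad F^a=F^{1a}+iF^{2a}.\]

Let $L\to\HH$ be a Hermitian line bundle. Every $K$-invariant connection on $V=L\oplus TS^m$ has the following form: $A^{ab}$ is the Levi-Civita connection of $S^m$, $D=d-iA^{12}$ is a connection on $L$, and $\Phi^a=\varphi\,e_0^a$. Here $\varphi$ is a section of $L$ over $\HH$ and $e_0^a$ is an orthonormal coframe of $S^m$. With $f=1-|\varphi|^2$, we have $F^{ab}=fe_0^{ab}$ and $F^a=D\varphi\wedge e_0^a$.

Suppose that $f>0$. From now on we use orthonormal coframes for the metric
\[g=fg_0 .\]
Oriented frames which diagonalise $D\varphi$ give $\mu_{ab}=1$, $\mu_{1a}=x_1$ and $\mu_{2a}=x_2$. Then \eqref{haf} says that $x_1=x_2$ and $\mu_{12}+kx_1x_2=k+1$. So \eqref{sd} holds if and only if the curvature equals the tensor $F(y)$ given by
\begin{equation}\label{model}
F^{ab}=e^{ab},\qquad F^a=y\,\theta\wedge e^a,\qquad F^{12}=\kappa_Le^{12},
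\end{equation}
where $y$ is complex and
\[x=|y|,\qquad \tau=1-x^2,\qquad \kappa_L=1+k\tau .\]
In particular $\varphi$ is holomorphic. We shall often use $\kappa_L-x^2=(k+1)\tau$ and $\kappa_L+kx^2=k+1$.

Existence and uniqueness for these reduced equations are due to \cite{STY,SSY}. We give a proof because we also need smoothness along $\Gamma$ and continuity in the parameters.

\begin{prop}\label{exist}
Let $Z$ be an effective divisor of degree $N\geq1$ on $\HH$. Up to gauge equivalence, there is a unique invariant connection $A_Z$ satisfying \eqref{model} such that $f>0$, $f\to0$ at infinity, and $\varphi$ has zero divisor $Z$. It is real analytic on $M$ and extends to a smooth $K$-invariant instanton on $S^n$. The function $f/\varrho^2$ is smooth and positive on $S^n$, and $[A_Z]\in\mathcal M$ depends continuously on $Z$.
\end{prop}
\begin{proof}
In this proof we use the hyperbolic metric. Put $w=\sum_{l\geq p}f^l/l$. Then $dw=-f^{p-1}d\log|\varphi|^2$ and $\Delta\log|\varphi|^2=-2f\kappa_L+4\pi\delta_Z$. So, up to gauge equivalence, the equations reduce to
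\[\Delta w=R(w)-4\pi\delta_Z,\qquad R(w):=2(k+1)f^p .\]
Since $R'(w)=2p(2p-1)(1-f)$, the function $R$ is increasing and concave, with $R(0)=0$. Uniqueness follows from the maximum principle.

For a single point $z$, the solution $w_z$ is given by $f=\sech^2\dist(\cdot,z)$. In general $\sum_{z\in Z}w_z$ is a subsolution, because $R$ is subadditive. The function $-\sum_{z\in Z}\log\tanh^2(\frac12\dist(\cdot,z))$ is a larger supersolution. Hence there is a solution between them, and near infinity it satisfies $\text{const}\cdot\varrho^{2p}\leq w\leq\text{const}\cdot\varrho$. Thus $\Delta w=(2p(2p-1)+O(\varrho^{1/p}))w$. Since
\begin{equation}\label{power}
\Delta\varrho^s=s(s-1)\varrho^s-s(s+1)\varrho^{s+2},
\end{equation}
comparison with $\varrho^{2p}-\varrho^{2p+1/(2p)}$ gives $w=O(\varrho^{2p})$.

Regard $W=w/\varrho^{2p}$ as a function on $\HH\times S^{4p}$, which is conformal to the complement of a circle in $S^{4p+2}$. Near the circle, $W$ is bounded above and away from zero. The covariance of the conformal Laplacian gives
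\[\Delta_{S^{4p+2}}W=2p(2p+1)W+W^{1+1/p}B(\varrho^2W^{1/p}),\]
with $B$ analytic near $0$. A circle has capacity zero, so $W$ is smooth across it. Therefore $f/\varrho^2$ is a smooth positive function of $\varrho^2$ and the angle along $\Gamma$.

Near $\Gamma$, use the gauge $\varphi>0$, in which $A^{12}=\pm\frac12*d\log(1-f)$. The connection with $\varphi=1$ and $A^{12}=0$ is the trivial connection on $\R E_2\oplus\R^{m+1}$, where $E_1=-\sigma$. Up to signs, $A_Z$ differs from it by $(\varphi-1)\,\sigma\wedge d\sigma$ and $A^{12}\otimes(\sigma\wedge E_2)$. Both are smooth in the coordinates $\varrho\sigma$. This gives the extension.

In the interior, let $q$ be the monic polynomial on the disc with divisor $Z$. Then $w+\log|q|^2$ satisfies a nonsingular analytic equation, and $|\varphi|^2/|q|^2$ is analytic and positive. All our bounds are locally uniform in $Z$, so continuity follows from elliptic estimates and uniqueness.
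\end{proof}

\begin{defin}
An \textit{axial instanton of charge $N$} is the image of some $A_Z$ with $\deg Z=N$ under an orientation preserving conformal map. Its \textit{axis} is the image of $\Gamma$. We denote the set of their gauge equivalence classes by $\mathcal W_N\subset\mathcal M$.
\end{defin}

The elements of $\mathcal W_1$ are the Levi-Civita connections of the round metrics in the conformal class. In general, the Euler form of $A_Z$ is a constant multiple of $(\kappa_L+mx^2)f^{2p}\operatorname{dvol}_{g_0}$. Taking the divergence of $f^{2p-1}\nabla\log|\varphi|^2$ shows that this coefficient has integral $2\pi N$ over $\HH$. So $V$ has Euler number $2N$.

\subsection{Curvature Bounds for Axial Instantons}
Let $H=T\HH$, with the Levi-Civita connection and the Gauss curvature $\kappa_H$ of the metric induced by $g$. We write horizontal covariant derivatives as $\theta\,\partial+\bar\theta\,\db$. On a line bundle with $D^2=-i\kappa e^{12}$, we have $\partial\db-\db\partial=\kappa/2$. The section $y$ takes values in $L\otimes H^{-1}$. Put
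\[\psi=\varphi/\sqrt f,\qquad Y=y\theta,\qquad\nu=\re(\bar\psi Y)=-\tfrac12d\log f .\]
Then
\begin{equation}\label{bg}
De^a=e^a\wedge\nu,\quad D\psi=Y+\psi\nu,\quad \db y=-\tfrac{k+1}2\tau\psi,\quad \kappa_L-\kappa_H=(k+2)\tau/f .
\end{equation}
The first two identities follow from the definitions. The third, which says that $DY=-i(k+1)\tau\psi e^{12}$, follows by differentiating the second. The last follows from $\kappa_H=-1/f-2\db\partial\log f$, together with $\partial\log f=-\bar\psi y$ and $1/f=1+|\psi|^2$.

\begin{lem}\label{pick}
If $N\geq2$, then $\tau\geq\mathrm{const}\cdot\varrho^{5/2}>0$ on $\HH$, and $x\to1$ at infinity.
\end{lem}
\begin{proof}
In the hyperbolic metric $|\nabla\log f|=2x|\varphi|$, so $x\to1$ by Proposition \ref{exist}. We have
\[\partial\db|y|^2=|\partial y|^2+|\db y|^2+2\re(\bar y\,\partial\db y)-\tfrac12(\kappa_L-\kappa_H)x^2 .\]
Dropping the two squares and using \eqref{bg} we obtain, in the hyperbolic metric,
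\[\Delta\tau+(k+1)\langle\nabla\log f,\nabla\tau\rangle\leq x^2\big(4k+6+2(k+1)f\big)\tau .\]
By the strong maximum principle, either $\tau>0$ or $\tau$ vanishes identically. Now $\int\kappa_Le^{12}=2\pi N$. Also $\int\kappa_He^{12}=2\pi$, since $g$ extends to the closed disc with geodesic boundary. So $\tau$ is not identically zero, by \eqref{bg}. Finally, by \eqref{power}, $\varrho^{5/2}$ satisfies the opposite differential inequality near infinity, because $\frac{15}4+5(k+1)>4k+6$. Comparison gives the lower bound.
\end{proof}

\section{Deformation Theory of Axial Instantons}\label{s3}
Let $A$ be an axial instanton. We expand
\[\mathcal E(A+\eps\alpha)=\eps\,\cL\alpha+\eps^2Q(\alpha)+O(\eps^3).\]
The condition $\cL\alpha=0$ is a pointwise linear equation for $h=d_A\alpha$. We write $h^{CD}=\sum_{A<B}h^{CD}_{AB}e^{AB}$.

\subsection{The Linearised Equation}
In this subsection we work at a point where $y=x\in(0,1]$, and repeated indices are not summed. We may rotate the horizontal frames, or the vertical frames, simultaneously in $TM$ and $V$. If $|I|=k$, then $\Hf(I)=(k-1)!!\,\langle I\rangle$, where
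\[\langle I\rangle=1,\quad x,\quad z:=1+\frac{2\tau}{k-1}\]
according as $I$ contains $0$, $1$ or $2$ horizontal indices. In the same way, put $t_{CD}=1$, $x$, $1+2\tau$ according to the number of horizontal indices among $C,D$.

\begin{lem}\label{comp}
A solution $h$ of the linearised equation has the following properties.
\begin{enumerate}
\item[(a)] If $|I|=2p$, then $\sum_{\{A,B\}\subset I}h^{AB}_{AB}\langle I\setminus\{A,B\}\rangle$ is the same for $I$ and $I^c$.
\item[(b)] If $A\neq C$, and $I,I'$ split the other indices into halves, then
\[\textstyle\sum_{B\in I}h^{CB}_{AB}\langle I\setminus B\rangle+\sum_{B\in I'}h^{AB}_{CB}\langle I'\setminus B\rangle=0 .\]
\item[(c)] If $A,B,C,D$ are distinct, and $I,I'$ split the other indices into halves, then $h^{CD}_{AB}\langle I\rangle=h^{AB}_{CD}\langle I'\rangle$.
\item[(d)] The $4$-form $\sum_{C<D}t_{CD}\,h^{CD}\wedge e^{CD}$ has no $e^{12ab}$ components. If $x=1$, it is zero.
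\end{enumerate}
\end{lem}
\begin{proof}
The derivative of $F^p$ is $\sum_lF^lhF^{p-1-l}$. Label a term $e^I\otimes\gamma_{I'}$ by the symmetric difference $J$ of $I$ and $I'$. The $\chi_A$ have empty label, so only labels with $|J|\leq4$ occur. The part of Clifford degree $2p$ is a multiple of
\[\Xi=\textstyle\sum h^{CD}_{AB}\langle I\rangle\;e^{AB}\wedge e^I\otimes E_{CD}\wedge E_I,\]
and it satisfies $(1-*)(1+*_V)\Xi=0$. The product of the two stars preserves labels, while each star alone replaces $J$ by $J^c$. So $\Xi_J=*\,{*_V}\,\Xi_J$, unless $p=2$ and $|J|=4$. The cases $|J|=0,2,4$ of this identity are (a), (b) and (c).

Let $p\geq3$. For the same reason, the terms of Clifford degree $2p-4$ with $|J|=4$ must vanish. The term $e^{AB}\gamma_C\gamma_D$ of $h$ contributes to $e^{ABCD}\prod_{B'\in I}\chi_{B'}$, where $|I|=k-2$, through the pairings of $I\cup\{C,D\}$. It anticommutes with $\chi_C$ and $\chi_D$, and commutes with the other factors. After averaging over the order of the factors, a pairing has weight $1$ if it pairs $C$ with $D$, and weight $\frac13$ otherwise. The coefficient is therefore proportional to $2\mu_{CD}\Hf(I)+\Hf(I\cup\{C,D\})$. If $I$ is vertical or $x=1$, this equals $(k+1)(k-3)!!\,t_{CD}$. This proves (d) for $p\geq3$.

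Let $p=2$. Then (d) follows from the linearisation of \eqref{tr}. For a positive ordering $A,B,C,D,A',B',C',D'$ of the indices, the equation for $\Xi$ reads
\[\big(h^{CD}_{AB}\mu_{A'B'}-h^{AB}_{CD}\mu_{C'D'}\big)+\big(h^{C'D'}_{A'B'}\mu_{AB}-h^{A'B'}_{C'D'}\mu_{CD}\big)=0 .\]
We must show that both brackets vanish. Suppose that $x=1$ or that $A,B,C,D$ are vertical. The second bracket is unchanged by even permutations of $A,B,C,D$. So the first equals its average over them, which is zero by \eqref{tr}.

It remains to treat the ordering $a,b,c,1,a',b',c',2$. Put $r=h^{c1}_{ab}$, $s=h^{ab}_{c1}$, $r'=h^{c'2}_{a'b'}$ and $s'=h^{a'b'}_{c'2}$. Using both orders of the last two pairs, we get
\[(r-xs)+(r'-xs')=0,\qquad (xr-s)+(s'-xr')=0 .\]
Since $x<1$, it follows that $r,s$ are invariant under cyclic permutations of $a,b,c$, and likewise for $r',s'$. Now \eqref{tr} gives $s=-xr$ and $s'=-xr'$. Hence $(1+x^2)(r+r')=0=2x(r-r')$, and all four numbers vanish.
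\end{proof}

We need the following fact. If a tensor in $\Lambda^2\otimes\Lambda^2$ or $\Lambda^2\otimes\Lambda^1$ of $\R^l$, $l\geq6$, has no components with distinct indices in any orthonormal frame, then its trace-free part is zero. Indeed, the trace-free tensors form a sum of inequivalent irreducible $O(l)$-modules, and a basis tensor with distinct indices has a nonzero projection to each of them.

We call $h$ \textit{normalised} if
\begin{equation}\label{norm}
\textstyle\sum_bh^{ab}_{cb}\text{ is symmetric and trace-free},\qquad\sum_bh^{jb}_{cb}=\sum_bh^{cb}_{jb}=0\quad(j=1,2),
\end{equation}
and the matrix of coefficients of $\theta\wedge e^b$ in $h^a=h^{1a}+ih^{2a}$ is trace-free.

\begin{prop}\label{nf}
Let $0<x<1$. A normalised solution of the linearised equation has the form
\[h^{ab}=\omega_{ab}e^{12},\qquad h^{12}=\omega:=\textstyle\sum_{a<b}\omega_{ab}e^{ab},\qquad h^a=\Omega^a:=\sum_b\Omega_{ab}\wedge e^b,\]
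where
\[\Omega_{ab}=i\Lambda\,\omega_{ab}Y+S_{ab}\bar\theta,\qquad\Lambda=\tfrac12-x^{-2}.\]
Here $\omega_{ab}$ is real and skew, and $S_{ab}$ is complex, symmetric and trace-free.
\end{prop}
\begin{proof}
We apply Lemma \ref{comp}. Since $x\neq1$ and $z\neq1$, applying (c) to $(I,I')$ and to $(I',I)$ shows that $h^{cd}_{ab}$, $h^{jc}_{ab}$ and $h^{ab}_{jc}$ vanish for distinct indices. By \eqref{norm}, the last two blocks vanish entirely. The first block is the Kulkarni--Nomizu product of the metric with a symmetric trace-free matrix $B$. Then (b) with $A=j$ and $C=c$ shows that $h^{jc}_{12}=h^{12}_{jc}=0$. Also $h^{ab}_{12}=h^{12}_{ab}=:\omega_{ab}$ by (c).

Write $h^a=\sum_b(T_{ab}\theta+S_{ab}\bar\theta)\wedge e^b$. Apply (b) to $a\neq c$, first with $1,2\in I$ and then with $1\in I$, $2\in I'$. We obtain
\begin{gather*}
\big((k-1)z+k+1\big)B_{ac}+2x\re T_{ca}=0,\\
2kxB_{ac}+\re(T+S)_{ca}+\re(T-S)_{ac}=0 .
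\end{gather*}
So $\re S$ is symmetric, $\re T_{ac}=-kxB_{ac}$, and $2(k+1)\tau B_{ac}=0$. This holds in every frame, so $B=\re T=0$. By (c), $\im(T+S)_{ab}=\im(S-T)_{ba}$ for $a\neq b$. So $\im T$ is skew and $\im S$ is symmetric.

Next, (a) with $1,2\in I$ gives $h^{12}_{12}=0$. With $1\in I$ and $2\notin I$ it gives $\re\tr S=0$, and rotating the horizontal frames gives $\tr S=0$. Finally, (d) reads $(2+2\tau)\omega_{ab}+4x\im T_{ab}=0$, which is the stated value of $\Lambda$.
\end{proof}

\subsection{Ellipticity}
\begin{prop}\label{ell}
The operator $\cL\oplus d_A^*$ has injective symbol at every point of $S^n$.
\end{prop}
\begin{proof}
The curvature has the form \eqref{model} everywhere, with $x=1$ on the axis. Suppose that $\xi\neq0$ and that $\xi\wedge\alpha$ solves the linearised equation. It is enough to show that $\alpha$ vanishes on $\xi^\perp$. We use the fact that a self-dual or anti-self-dual form with zero wedge square is zero.

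Form the product $F^{p-1}\alpha$ in $\Lambda T^*\otimes\Lambda V$. The $\Lambda_+^{2p}V$ components of $\xi\wedge F^{p-1}\alpha$ are self-dual and divisible by $\xi$, so they vanish. Thus the restriction of $F^{p-1}\alpha$ to $\xi^\perp$ has values in $\Lambda^{2p}_-V$.

Choose a vertical subspace $U\subset\xi^\perp$ of dimension $2k+1$. On an orthonormal set $I$ of $k+1$ vectors in $U$, the value of $F^{p-1}\alpha$ is a multiple of $\sum_{a\in I}\pm E_{I\setminus a}\wedge\alpha(e_a)$. This has zero wedge square since $k\geq2$, so it vanishes. Hence $\alpha|_U$ is annihilated by $(\sum_ae^a\otimes E_a)^k$, where the sum is over a basis of $U$. By the linear Lefschetz theorem, this multiplication is injective on $\Lambda U^*\otimes\Lambda U$ in total degree at most $\dim U-k=k+1$. The components of $\alpha|_U$ have degree at most $3$, so $\alpha|_U=0$.

Now evaluate on $X\in\xi^\perp$ and on a set $I$ of $k$ basis vectors of $U$. Then $E_I\wedge\alpha(X)$ is anti-self-dual, and so it is zero. As $\dim U\geq k+2$, we get $\alpha(X)=0$.
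\end{proof}

Consequently $\cL\oplus d_A^*:C^{1,1/2}\to C^{0,1/2}$ has closed range and finite dimensional kernel. Solutions with smooth right hand side are smooth, and they are real analytic on $M$ when the right hand side is.

\subsection{Deformations of the Instanton of Charge One}
\begin{prop}\label{one}
If $N=1$ and $\cL\alpha=0$, then $\alpha=\iota_XF+d_A\xi$, where $X$ is a conformal Killing field.
\end{prop}
\begin{proof}
Here $A$ is the Levi-Civita connection of the round metric $g$, and $x=1$. By Lemma \ref{comp}(c), the skew part of $h\in\Lambda^2\otimes\Lambda^2$ is pure trace, so it equals $[F,\xi]$ for some $\xi$. After subtracting $d_A\xi$ from $\alpha$, we may assume that $h$ is symmetric. By (d) and (b) it is an Einstein algebraic curvature tensor. So $h^{AB}=2\rho\,e^{AB}+W^{AB}$, with $W$ a Weyl tensor.

Let $\alpha^\rho$ be the variation of the Levi-Civita connection along $(1+2\eps\rho)g$. Put $\beta=\alpha-\alpha^\rho$ and $T^A=\beta^{AB}\wedge e^B$. The linearised Bianchi identity is
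\[d_AW^{AB}+T^A\wedge e^B-e^A\wedge T^B=0 .\]
Contracting twice shows that $T$ is trace-free. Contracting once then gives $\nabla_AW^{AB}_{CD}=(n-3)T^B_{CD}$. In particular $T$ has no totally skew part, and therefore $T^D_{AB}=\beta^{AB}_D$. Since $d_A\alpha^\rho$ has no Weyl part,
\[\int W^{AB}_{CD}W^{AB}_{CD}=2\int W^{AB}_{CD}\nabla_C\beta^{AB}_D=-2(n-3)\int\beta^{AB}_D\beta^{AB}_D .\]
So $W=0$ and $\beta=0$. The equation $d_A\alpha^\rho=2\rho F$ says that $\nabla^2\rho=-\rho g$. Hence $\alpha^\rho$ is the variation along the conformal Killing field $-\nabla\rho$.
\end{proof}

\section{Obstructions to Deformations of Multi-Instantons}\label{s4}
In this section $A=A_Z$ has charge $N\geq2$. Let $\Pi_0$ denote averaging over $K$.

\subsection{Adapted Frames}
\begin{defin}
A \textit{deformation of order one} is $A+\eps\alpha_1$, where $\cL\alpha_1=0$ and $d_A^*\alpha_1=0$. A \textit{deformation of order two} is $A+\eps\alpha_1+\eps^2\alpha_2$, where in addition
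\[\cL\alpha_2+Q(\alpha_1)=\Pi_0Q(\alpha_1),\qquad d_A^*\alpha_2=0 .\]
\end{defin}

In order one we compute modulo $\eps^2$. In order two we compute modulo $\eps^3$ and modulo $\eps^2$ times $K$-invariant tensors. The latter terms stay of the same kind under products and covariant derivatives, since $A$ is invariant. An invariant tensor with one vertical index is zero, and one with two vertical indices is a multiple of $\delta_{ab}$. We write $\equiv$ for equality modulo multiples of $\delta_{ab}$.

We now adapt the frames to the deformed curvature. We rescale $g$, rotate $TM$ by the exponential of $\zeta\in H\otimes TS^m$, and rotate $V$ by the exponential of $\xi+\xi'$, where $\xi\in L\otimes TS^m$ and $\xi'\in\Lambda^2TS^m$. The rescaling and $\xi'$ adjust the trace and the skew part of the first contraction in \eqref{norm}. To first order, the other two contractions change by multiples of $y\zeta-\xi$ and $\bar y\xi-\zeta$. By Lemma \ref{pick} this linear map is invertible, with inverse $O(1/\tau)$. So, order by order in $\eps$, there are unique choices of these parameters and of $y=y_\eps$ for which $F-F(y)$ is normalised. The construction is $K$-equivariant and real analytic on $M$.

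From now on $A,g,e^A,y$ denote the deformed objects in these frames. Let $\omega$ be the purely vertical part of $F^{12}$. Let $S_{ab}$ be the symmetric trace-free part of the coefficient of $\bar\theta\wedge e^b$ in $F^a$. Let $\hat A$ be the Levi-Civita connection of $g$. We write
\begin{align*}
\Phi^a&=\psi e^a+\eta_{ab}e^b+u_a\theta+u'_a\bar\theta,\\
\hat\Phi^a&=\hat\psi e^a+\hat\eta_{ab}e^b+\hat u_a\theta+v_a\bar\theta,
\end{align*}
with $\eta,\hat\eta$ trace-free. At $\eps=0$, the only nonzero coefficients are $\psi$ and $\hat\psi=\bar y\psi$.

We shall prove in order one that $\omega=S=\eta=0$. So we may treat both orders together, assuming in order $l$ that $\omega,S,\eta$ are $O(\eps^l)$. In a term containing one of these three tensors, all other factors and all derivatives can be evaluated at $\eps=0$. Since $F(y)$ solves the equation exactly, Proposition \ref{nf} gives
\begin{equation}\label{curv}
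F^{ab}=e^{ab}+\omega_{ab}e^{12},\qquad F^a=Y\wedge e^a+\Omega^a,\qquad F^{12}=\kappa_Le^{12}+\omega .
\end{equation}
This holds where $y\neq0$. We compute on this set, which is dense by analyticity, and extend the resulting identities by continuity.

\begin{lem}\label{bound}
The coefficients of $\eps^l$ in $\omega$ and $S$ are bounded if $l=1$, and are $O(1/\tau)$ if $l=2$.
\end{lem}
\begin{proof}
In the original frames the curvature is $F+\eps h_1+\eps^2h_2$. The $h_l$ are bounded, because the undeformed metric $g$ is smooth on $S^n$. Write the change of frames as $\exp(\eps R_1+\eps^2R_2)$. The terms $R_lF$ have no $\omega$ or $S$ component, which proves the first claim.

We have $R_1=O(1/\tau)$, while the first order changes of the scale and of $y$ are bounded. When $l=2$, the tensor $h_1+R_1F$ is the first order change of $F(y)$, so $R_1F$ is bounded. Hence $h_2+R_1h_1+\frac12R_1^2F=O(1/\tau)$.
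\end{proof}

Let $D$ act by $A^{ab}$ on vertical indices, by $A^{12}$ on $L$, and by $\hat A^{12}$ on $H$. Then $F^a=D\Phi^a$ and $D\theta=-\hat\Phi^b\wedge e^b$. The Bianchi identity for $A$ reads
\begin{align}
DF^{ab}&=\re(\bar\Phi^a\wedge F^b-\bar F^a\wedge\Phi^b),\label{B1}\\
DF^a&=F^{ab}\wedge\Phi^b-iF^{12}\wedge\Phi^a,\label{B2}\\
dF^{12}&=\im(\bar\Phi^a\wedge F^a).\label{B3}
\end{align}
We say that a form has \textit{type} $(r,s)$ if it has horizontal degree $r$ and vertical degree $s$. We write $D_H$ for the horizontal part of $D$, and $\nabla_a$ for vertical derivatives.

Put $\Theta^a=De^a-\re(\bar\Phi^a\wedge Y)+\re(\bar\psi\Omega^a)$. Substituting \eqref{curv} in \eqref{B1} gives
\begin{equation}\label{Theta}
\Theta^a\wedge e^b-e^a\wedge\Theta^b+\nabla_c\omega_{ab}\,e^c\wedge e^{12}=0 .
\end{equation}
So $\Theta^a$ has type $(2,0)$, and it vanishes if $\omega=0$. Substituting for $De^a$ in \eqref{B2} gives
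\begin{multline}\label{B2x}
(DY+\Phi^b\wedge e^b+i\psi\omega)\wedge e^a+i(k+1)\tau\,e^{12}\wedge\Phi^a\\
+D\Omega^a+Y\wedge\re(\bar\psi\Omega^a)-\psi\,\omega_{ab}\,e^{12}\wedge e^b=0 .
\end{multline}
The $(2,1)$ part of $D\Omega^a$ is $(D_H\Omega_{ab}+\Omega_{ab}\wedge\nu)\wedge e^b$, and $\Omega_{ab}\wedge\nu+Y\wedge\re(\bar\psi\Omega_{ab})=0$. So the trace-free $(2,1)$ part of \eqref{B2x} is
\begin{equation}\label{eta}
i(k+1)\tau\,\eta_{ab}\,e^{12}+D_H\Omega_{ab}=\psi\,\omega_{ab}\,e^{12}.
\end{equation}

\begin{lem}\label{omega}
We have $\omega=0$ and $(k+1)\tau\eta=2\partial S$.
\end{lem}
\begin{proof}
Let $\eta^-$ be the skew part of $\eta$, regarded as a $2$-form in the same way as $\omega$. By \eqref{eta} and \eqref{bg},
\[i(k+1)\tau\eta^-=2y\,\db(\Lambda\omega)+\big(1-(k+1)\tau\Lambda\big)\psi\omega .\]
By the $(0,3)$ part of \eqref{B2x}, the $(0,2)$ part of $DY$ is $2\eta^--i\psi\omega$. We use this and $de^{12}=-\im(D\theta\wedge\bar\theta)$ in the $(1,2)$ part of \eqref{B3}. This gives
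\[\frac{2i}{\bar y}(\db\omega-\bar y\psi\omega)-\frac{\kappa_L}{x^2}(2\eta^--i\psi\omega)+2\eta^-+2i\Lambda\psi\omega=0,\]
that is,
\[y\,\db\omega+i(k+1)\tau\eta^-+\big(\tfrac{k+1}2\tau-1\big)\psi\omega=0 .\]
We eliminate $\eta^-$ and note that $1+2\Lambda=-2\tau/x^2$. The real tensor $\tilde\omega=\tau\omega/x^2$ then satisfies $2y\,\db\tilde\omega=(k+1)\psi\tilde\omega$. Equivalently,
\[D_H\tilde\omega=-\frac{k+1}{2x^2}\,\tilde\omega\;d\log f .\]
Far out along a ray in $\HH$, the function $f$ decreases to zero and $0<x\leq1$. So $\tilde\omega$ is either zero or unbounded there. It is bounded by Lemma \ref{bound}. Hence $\omega$ vanishes near the axis, and everywhere by analyticity. The second claim now follows from \eqref{eta}.
\end{proof}

\begin{lem}\label{LC}
We have $\hat A^{ab}=A^{ab}$ and
\[\hat\psi=\bar y\psi,\quad\hat\eta=\bar y\eta+\bar\psi S,\quad\hat u=\bar yu,\quad u'=yv+s,\quad\nabla_ay=\tau u_a,\]
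where $s_a=-\nabla_bS_{ab}/(m-1)$.
\end{lem}
\begin{proof}
By the preceding proof, $D\theta$ has no $(0,2)$ part, so $\hat\eta$ is symmetric. We compare $\Theta^a=0$ with the structure equation of $\hat A$. This gives
\[(\hat A^{ab}-A^{ab})\wedge e^b=\re(\bar\Psi^a\wedge\theta),\qquad\Psi^a:=\hat\Phi^a-\bar y\Phi^a-\bar\psi S_{ab}e^b .\]
The matrix $\hat A^{ab}-A^{ab}$ is skew, and the vertical part of $\Psi$ is symmetric. So both vanish, and $\im\hat u=\im(\bar yu)$.

The $(1,2)$ part of \eqref{B2x} gives $\nabla_by=u_b-y\hat u_b$. With $s=u'-yv$, it also gives $s_c\,e^{ca}=\nabla_cS_{ab}\,e^{cb}$, whose trace is the stated formula for $s$. The $(2,1)$ part of \eqref{B3} is
\[\nabla_b\kappa_L+2\kappa_L\re\hat u_b=2\re(\bar yu_b).\]
Since $\nabla_b\kappa_L=-2k\re(\bar yu_b-x^2\hat u_b)$, it follows that $\re\hat u=\re(\bar yu)$.
\end{proof}

Let $\partial_0,\db_0$ be the analogues of $\partial,\db$ for the hyperbolic metric. Put $U=f^pS$ and $G=\eta-y\hat\eta$. By Lemmas \ref{omega} and \ref{LC},
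\begin{equation}\label{G}
G=\frac2{k+1}\partial S-y\bar\psi S=\frac2{k+1}f^{-p-1/2}\,\partial_0U .
\end{equation}
For the last equality, note that $f^{p-1/2}S\bar\theta=U\bar\theta_0$, where $\theta_0=\theta/\sqrt f$, and apply $D_H$.

\subsection{Infinitesimal Deformations}
In this subsection the deformation has order one. The metric $g$ is conformally flat, so its curvature is
\begin{equation}\label{weyl}
\hat F^{AB}=P^A\wedge e^B+e^A\wedge P^B,
\end{equation}
where $P^A=P_{AB}e^B$ is the Schouten tensor.

\begin{prop}\label{Szero}
We have $S=\eta=0$.
\end{prop}
\begin{proof}
The coefficients of $\bar\theta\wedge e^b$ in $D\Phi^a=F^a$ and $D\hat\Phi^a=\hat F^a$ give
\begin{equation}\label{mixed}
\db\eta-\tfrac12\bar y\psi\eta-\tfrac12\psi\hat\eta-\nabla u'\equiv S,\qquad
\db\hat\eta-\bar y\psi\hat\eta-\nabla v\equiv0 .
\end{equation}
Subtract $y$ times the second equation from the first. Using \eqref{bg} and $\tau\hat\eta=\bar yG+\bar\psi S$, we get
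\[\db G-\tfrac{k+3}2\,\bar y\psi G\equiv\big(1+\tfrac{k+2}2|\psi|^2\big)S+\nabla s .\]
By \eqref{G}, this is
\[\db_0\partial_0U=\tfrac{k+1}2\big(1+\tfrac k2|\varphi|^2+\mathcal D\big)U .\]
Here $\mathcal DU$ is the trace-free part of $-\nabla\operatorname{div}U/(m-1)$ on the unit sphere, so $\int_{S^m}\langle\mathcal DU,U\rangle\geq0$. The tensor $U$ has values in $L\otimes H$, on which the hyperbolic Laplacian is $4\db_0\partial_0+f\kappa_L-1$. Hence $\int_{S^m}|U|^2$ is subharmonic on $\HH$. It tends to zero at infinity by Lemma \ref{bound}, so it vanishes. Then $\eta=0$ by Lemma \ref{omega}.
\end{proof}

Now \eqref{mixed} gives $\nabla_bv_a\equiv0$. Likewise, the coefficient of $\theta\wedge e^b$ in $D\Phi^a=F^a$ gives $\nabla_bu_a\equiv0$. So on each sphere, $u$ and $v$ are gradients of linear functions. That is,
\[u_a=\mathbf u\cdot E_a,\qquad v_a=\mathbf v\cdot E_a,\]
where $E_a\in T_\sigma S^m\subset\R^{m+1}$, and $(\mathbf u,\mathbf v)$ is a section of $\big((L\otimes H^{-1})\oplus H^{\otimes2}\big)\otimes\R^{m+1}$ over $\HH$. The map $\alpha_1\mapsto(\mathbf u,\mathbf v)$ is linear and $K$-equivariant.

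\begin{prop}\label{trivial}
If $\Pi_0\alpha_1=0$ and $\mathbf u=\mathbf v=0$, then $\alpha_1=\iota_XF+d_A\xi$ on $S^n$, where $X$ is a conformal Killing field.
\end{prop}
\begin{proof}
Modulo $\eps^2$ we have $\Phi^a=\psi e^a$, $D\theta=0$, $De^a=e^a\wedge\nu$ and $D\psi=Y+\psi\nu$, where $\nu=\re(\bar\psi Y)$. So the forms $\tilde e^a=(1+|\psi|^2)^{1/2}e^a$ satisfy $D\tilde e^a=0$, and the connection $A^{ab}$ has curvature $\tilde e^a\wedge\tilde e^b$. These are the structure equations of the unit sphere. As $M$ is simply connected, $(A^{ab},\tilde e^a)$ is pulled back from $S^m$ by a first order deformation of the projection $\sigma$. Moreover, $D\theta=0$ shows that the $\eps$-coefficient of $\theta$ is closed, hence exact, on each sphere $\{z\}\times S^m$.

So there is a vector field $X$ on $M$ with the following property. After applying its flow for time $-\eps$ and a gauge transformation, the projection is undeformed and $\theta$ vanishes on these spheres. Then $dA^{12}$ and $D\psi$ are horizontal. After a gauge transformation of $L$, the objects $A^{12}$, $\psi$ and $|\theta|^2$ are pulled back from $\HH$. The connection and the metric are now both $K$-invariant.

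Thus $\alpha_1-\iota_XF-d_A\xi$ is invariant for some $\xi$, and so is the trace-free part of the Lie derivative of $g$ along $X$. Subtracting the averages of $X$ and $\xi$, we may assume that both vanish. By Liouville's theorem, $X$ extends to $S^n$. Then $[F,\xi]=d_A(\alpha_1-\iota_XF)$ is smooth on $S^n$. The map $\xi\mapsto[F,\xi]$ is injective along the axis, so $\xi$ extends smoothly as well.
\end{proof}

Next we find the equations satisfied by $u$ and $v$. The $(0,2)$ parts of $D\Phi^a=F^a$ and $D\hat\Phi^a=\hat F^a$ give $\nabla_a\psi=0$ and
\[P_{1a}+iP_{2a}=\nabla_a(\bar y\psi)=\tau\psi\bar u_a .\]
The $(2,0)$ part of $De^a$ is $2\im(\bar yu_a)e^{12}$. So the $(2,0)$ parts of the same two equations are
\[\db u-\partial(yv)=\tfrac12\psi(\bar yu-y\bar u),\qquad\partial v-\db(\bar yu)=\tfrac12\psi(\bar u-\bar y^2u).\]
Put $r=\bar v$ and $\gamma=\partial y/\tau$. Solving for the derivatives, we obtain the real linear Cauchy--Riemann system
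\begin{equation}\label{CR}
\db u=(y\bar\gamma+\tfrac12\psi\bar y)u+\gamma\bar r,\qquad\db r=y\bar\gamma r+\gamma\bar u+\tfrac12\bar\psi u .
\end{equation}
It holds on $\HH$ for $(u,r)=(\mathbf u\cdot e,\bar{\mathbf v}\cdot e)$, for every $e\in\R^{m+1}$.

\begin{lem}\label{rank}
Let $\mathcal V$ be a real vector space of real analytic solutions of \eqref{CR}. Suppose that $\im(u_1\bar u_2-r_1\bar r_2)=0$ everywhere, for any two elements of $\mathcal V$. Then $\dim\mathcal V\leq2$.
\end{lem}
\begin{proof}
At each point, the values of $\mathcal V$ form an isotropic subspace of $\R^4$ for a symplectic form. Let $d\leq2$ be its largest dimension, and choose $s_1,\dots,s_d\in\mathcal V$ which are independent on a disc. On this disc every element of $\mathcal V$ is $\sum t_ls_l$, where the $t_l$ are real functions with $\sum(\db t_l)s_l=0$. If the $s_l$ are independent over $\mathbb C$ somewhere, then the $t_l$ are constant there, and $\dim\mathcal V=d$ by analyticity.

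Otherwise $d=2$, and $s_2$ is a non-real multiple of $s_1=(u,r)$ throughout the disc. Isotropy gives $r=\lambda u$, where $\lambda$ is a unit section of $L^{-1}\otimes H^{-1}$. Substituting in \eqref{CR} gives $\db\lambda=\frac12(\bar\psi-\psi\bar y\lambda)$, and so
\[D\lambda=-i\lambda\im\big((\psi\lambda-\bar\psi y)\theta\big).\]
Differentiating again gives $2\re\db(\psi\lambda-\bar\psi y)=-\kappa_L-\kappa_H$. By \eqref{bg}, $2\db(\psi\lambda)=|\psi|^2$. Also $-2\db(\bar\psi y)=2\db\partial\log f=-1/f-\kappa_H$. Hence $\kappa_L=1$. This contradicts $k\tau>0$.
\end{proof}

\subsection{The Second Order Obstruction}
\begin{thm}\label{obs}
If $\alpha_1$ extends to a deformation of order two, then $\mathbf u=\mathbf v=0$.
\end{thm}
\begin{proof}
We work in order two. By Lemma \ref{LC},
\[\bar\theta\wedge\hat\Phi^a-\bar Y\wedge\Phi^a=\bar\psi\,\Omega^a .\]
We apply $D$ and take the coefficient of $e^{12}\wedge e^b$, modulo $\delta_{ab}$. Using $D\theta=-\hat\Phi^c\wedge e^c$ together with \eqref{weyl}, \eqref{B2x} and \eqref{eta}, the three terms give
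\begin{align*}
D(\bar\theta\wedge\hat\Phi^a)&:\quad 2i(x^2u_a\bar u_b-v_a\bar v_b)-2iP_{ab},\\
D(\bar Y\wedge\Phi^a)&:\quad 2i(u_a\bar u_b-x^2v_a\bar v_b)+i(k+1)\tau\bar\psi\eta_{ab},\\
D(\bar\psi\,\Omega^a)&:\quad -i(k+1)\tau\bar\psi\eta_{ab}.
\end{align*}
Hence $P_{ab}\equiv-\tau(u_a\bar u_b+v_a\bar v_b)$.

On the other hand, $A^{ab}=\hat A^{ab}$. Computing the curvature of this connection in two ways gives
\[F^{ab}+\re(\bar\Phi^a\wedge\Phi^b)=\hat F^{ab}+\re(\overline{\hat\Phi^a}\wedge\hat\Phi^b).\]
The $(0,2)$ part shows that $P_{ab}\equiv\re(\bar\psi\eta_{ab}-y\bar\psi\hat\eta_{ab})=\re(\bar\psi G_{ab})$. Using \eqref{G} and $\partial_0\bar\varphi=0$, we arrive at
\begin{equation}\label{key}
f^{p+1}\tau\,(u_a\bar u_b+v_a\bar v_b)\equiv-\frac2{k+1}\re\partial_0(\bar\varphi U_{ab}).
\end{equation}
We read this as an identity between coefficients of $\eps^2$. Thus $u,v$ are the first order quantities determined by $\alpha_1$.

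The right hand side of \eqref{key} is real, so $\im(u_a\bar u_b+v_a\bar v_b)=0$. Any two vectors in $\R^{m+1}$ are tangent to $S^m$ at a common point. So Lemma \ref{rank} applies to the space of solutions $(\mathbf u\cdot e,\bar{\mathbf v}\cdot e)$. Since $m+1>2$, there is a unit vector $e'$ such that $\mathbf u\cdot e'$ and $\mathbf v\cdot e'$ vanish on all of $\HH$.

Let $e$ be any unit vector, and choose $\sigma$ orthogonal to $e$ and $e'$. Contract \eqref{key} with the trace-free tensor $e\otimes e-e'\otimes e'$ along $\HH\times\{\sigma\}$. We find that
\[f^{p+1}\tau\,\big(|\mathbf u\cdot e|^2+|\mathbf v\cdot e|^2\big)\]
is the hyperbolic divergence of a vector field of size $O(|U|)$. By Lemmas \ref{bound} and \ref{pick}, $|U|=O(\varrho^{2p-5/2})$. The level sets of $\varrho$ have length $O(1/\varrho)$. So the flux through them is $O(\varrho^{2p-7/2})$, which tends to zero. By the divergence theorem, $\mathbf u\cdot e=\mathbf v\cdot e=0$.
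\end{proof}

\section{The Space of Deformations of Tchrakian Instantons}\label{s5}
\subsection{The 't Hooft Ansatz}
We first address the family proposed in \cite{Log}, which would otherwise be a second source of exact solutions. Let $X_1,\dots,X_N\in\R^8$ be distinct, let $\lambda_l>0$, and put $W=1+\sum_l\lambda_l^2|X-X_l|^{-2}$. The 't~Hooft ansatz is the Levi-Civita connection of $W^2|dX|^2$, acting on half-spinors. For $N=1$ it is the instanton of charge one in a singular gauge.

\begin{prop}
If $N\geq2$, the 't~Hooft ansatz does not satisfy $F\wedge F=\pm*(F\wedge F)$.
\end{prop}
\begin{proof}
In a Euclidean eigenframe of the Schouten tensor, $F^{AB}=(\mu_A+\mu_B)e^{AB}$. As $|X|\to\infty$, the eigenvalues $\mu_A$ are asymptotic to $(-6,2,\dots,2)\,|X|^{-4}\sum\lambda_l^2$. Suppose that the equation holds. As in \eqref{haf}, it says that $\sigma_2(\mu_I)=\pm\sigma_2(\mu_{I^c})$, where $\sigma_2$ is the second elementary symmetric function. The asymptotics force the minus sign.

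Exchange $A\in I$ with $B\in I^c$. If $\mu_A\neq\mu_B$, it follows that every splitting of the other six eigenvalues into triples has equal sums, so these six are equal. For large $|X|$ the seven positive eigenvalues therefore have a common value $\mu$, and the equation makes the eighth $-3\mu$. Thus $F^{AB}=\tilde e^A\wedge\tilde e^B$ for a negatively oriented orthonormal coframe $\tilde e^A$ of $2\mu|dX|^2$. By the Bianchi identity this coframe is torsion-free. So $2\mu|dX|^2$ has constant curvature one, and it is the restriction of a round metric on $S^8$.

By analyticity, the Euler form of $W^2|dX|^2$ is everywhere minus that of this round metric, so its integral is $-2$. But $W^2|dX|^2$ has $N+1$ asymptotically Euclidean ends, on a manifold of Euler characteristic $1-N$. The Gauss--Bonnet theorem gives the integral as $-2N$. Hence $N=1$.
\end{proof}

\subsection{The Main Result}
\begin{thm}\label{main}
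Let $p\geq2$ and $N\geq1$. The set $\mathcal W_N$ of axial instantons of charge $N$ is open, closed and connected in the moduli space $\mathcal M$ of Tchrakian instantons on $S^{4p}$. It is a manifold, and
\[\dim\mathcal W_N=\begin{cases}4p+1&\text{if }N=1,\\ 2N+12p-3&\text{if }N\geq2.\end{cases}\]
More precisely, $\mathcal W_1$ is homeomorphic to $\mathbb H^{4p+1}$. For $N\geq2$, $\mathcal W_N$ is homeomorphic to a bundle with fibre $\operatorname{Sym}^N\HH$ over the space of round circles in $S^{4p}$.
\end{thm}
\begin{proof}
\textit{Openness.} Let $A=A_Z$, and let $A_j$ be instantons converging to $A$. Let $\cX$ be the space of $C^{1,1/2}$ forms $\alpha$ with $d_A^*\alpha=0$ which are $L^2$-orthogonal to $\iota_XF$ for every conformal Killing field $X$. We apply the usual implicit function argument for Coulomb gauge \cite{DK}, with finitely many conformal parameters added. After gauge and conformal transformations tending to the identity, we have $A_j=A+\beta_j$, with $\beta_j\to0$ in $\cX$.

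If $N=1$, then $\cL$ is injective on $\cX$ with closed range, by Propositions \ref{ell} and \ref{one}. Hence $\|\beta_j\|=O(\|\beta_j\|^2)$, so $\beta_j=0$ for large $j$.

Let $N\geq2$. Let $\Pi_1$ be the projection to the $K$-isotypic component of type $\R^{m+1}$, and put $\Pi_2=1-\Pi_0-\Pi_1$. The equivariant map $\alpha\mapsto(\mathbf u,\mathbf v)$ vanishes on $\ker\cL\cap\Pi_2\cX$. So $\cL$ is injective on $\Pi_2\cX$ with closed range, by Propositions \ref{ell} and \ref{trivial}.

Put $B_j=A+\Pi_0\beta_j$, $\beta_j'=\beta_j-\Pi_0\beta_j$ and $\eps_j=\|\beta_j'\|$. Suppose that $\eps_j\neq0$ along a subsequence. Expanding about $B_j$ gives
\[0=\mathcal E(B_j)+\cL_j\beta'_j+Q_j(\beta'_j)+O(\eps_j^3).\]
Here $\mathcal E(B_j)$ is invariant, and the operators $\cL_j\to\cL$ and $Q_j\to Q$ are equivariant. Applying $\Pi_2$ gives $\Pi_2\beta_j=O(\eps_j^2)$. Applying $\Pi_1$ shows that a subsequence of $\beta_j'/\eps_j$ converges to a unit vector $\alpha_1\in\ker\cL\cap\Pi_1\cX$. Applying $\Pi_2$ again shows that $\Pi_2\beta_j/\eps_j^2$ converges to a solution $\alpha_2$ of $\cL\alpha_2=-\Pi_2Q(\alpha_1)$.

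The representation $\R^{m+1}\otimes\R^{m+1}$ does not contain $\R^{m+1}$, so $\Pi_1Q(\alpha_1)=0$. Thus $(\alpha_1,\alpha_2)$ is a deformation of order two. By Theorem \ref{obs} and Proposition \ref{trivial}, $\alpha_1=\iota_XF+d_A\xi$. Since $\alpha_1\in\cX$, this forces $\alpha_1=0$, a contradiction.

So $A_j$ is $K$-invariant for large $j$. Its function $f/\varrho^2$ is a curvature component in the round metric, so it is uniformly close to that of $A$. In particular $f>0$ and $f\to0$ at infinity. The section $\varphi$ has $N$ zeros, by its winding number on a large circle. By Proposition \ref{exist}, $A_j$ is gauge equivalent on $M$ to an axial instanton of charge $N$. The equivalence is a parallel section of a smooth bundle, so it extends across $\Gamma$.

\textit{Closedness and parametrisation.} The measure $|F|^{2p}\operatorname{dvol}$ is conformally invariant. For a smooth connection on a nontrivial bundle, it is nonzero and has no atoms. The round metrics in the conformal class are parametrised by $\mathbb H^{n+1}$, and each is determined by this measure. Along a divergent sequence the measure concentrates at a point. This proves the assertions for $N=1$.

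Let $N\geq2$. The pairs $(\Gamma,Z)$, where $\Gamma$ is a round circle and $Z$ is an effective divisor of degree $N$ in its hyperbolic plane, form a connected manifold of dimension $3(n-1)+2N$. It maps continuously onto $\mathcal W_N$ by Proposition \ref{exist}. The map is injective: by Lemma \ref{pick}, $\Gamma$ is the set where $F:\Lambda^2T\to\Lambda^2V$ is a homothety, and $Z$ is determined by $1-f$.

Suppose that the instantons given by $(\Gamma_j,Z_j)$ converge in $\mathcal M$. The conformal reflection in $\Gamma_j$ preserves the $j$-th measure. If the circles left every compact set, these reflections would diverge in the conformal group. A subsequence would then converge to a constant map away from one point, and the limiting measure would be a point mass. This is impossible. So a subsequence of the circles converges, and we may assume that they are all equal to $\Gamma$. The curvature is uniformly bounded, so $f\leq\text{const}\cdot\varrho^2$. Since $f=1$ on $Z_j$, the divisors stay in a compact set. Hence the parametrisation is a closed embedding in the Hausdorff space $\mathcal M$.
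\end{proof}

The parameters have a direct meaning: $12p-3$ of them move the axis, and $2N$ move the vortices in the hyperbolic plane. For $p=1$ the same count gives $2N+9$, which is less than $8N-3$ once $N\geq3$. So Witten's solutions do deform to instantons without axial symmetry, and the rigidity in Theorem \ref{main} is special to dimensions eight and higher.

\end{document}
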